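# A short proof of the implicit function theorem over free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the implicit function theorem of Kharlampovich and Myasnikov for regular quadratic equations, orientable or not, and for regular NTQ systems, with inequations. We choose one point of the variety and lift every solution at that point by an explicit product formula. The construction needs no elimination process, Rips machine, JSJ decomposition or shortening argument.

## 1. Introduction

### 1.1 The theorem

Let $F$ be a non-abelian free group of finite rank. A *standard quadratic equation* over a group $H$ is an equation $S=1$ in which $S$ is $\prod[x_i,y_i]$ or $\prod x_i^2$, optionally followed by
$$\Big(\prod_{j=1}^m z_j^{-1}c_jz_j\Big)c_0,\qquad c_j\in H\setminus\{1\}.$$
Either product may be empty. The factors $[x_i,y_i]$, $x_i^2$ and $z_j^{-1}c_jz_j$ are the *atoms*. The equation is *regular* if it is solvable in $H$ and one of the following holds:

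- $S=[x,y]c_0$ or $S=[x_1,y_1][x_2,y_2]$;
- the number of variables, plus one if $c_0$ is present, is at least 4, and in some solution two consecutive atoms do not commute.

A *floor* over $H$ is a group $H*\langle x\rangle$, or a group $\langle H,X\mid S\rangle$ with $S(X)=1$ regular. A *tower* is obtained from $F$ by adding finitely many floors. Its defining equations form a *regular NTQ system* $U(X)=1$.

Solutions of $U=1$ in $F$ are retractions of the tower onto $F$. These retractions separate elements (this is known, and follows from Theorem 2), so the tower is the coordinate group $F_{R(U)}$.

**Theorem 1** ([KM1, Theorems A and B]). *Let $U(X)=1$ be a regular NTQ system, for example one regular quadratic equation, and let $G=F_{R(U)}$. Let $\Phi(X,Y)$ be a finite conjunction of equations and inequations with coefficients in $F$.*

*(a) If $\Phi(u,Y)$ is solvable in $F$ for every solution $u$ of $U=1$ in $F$, then $\Phi(X,Y)$ has a solution $Y$ in $G$.*

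*(b) There is an algorithm that decides whether $\Phi(X,Y)$ has a solution in $G$, and finds one if so.*

### 1.2 Previous proofs and what is new

Merzlyakov [Me] treated the empty system without inequations. I know of two approaches to the general case.

- Kharlampovich and Myasnikov [KM1, KM2] use a Makanin–Razborov elimination process to produce cut equations. They analyse these by a long computation of the periodic structure of iterated Dehn twists.
- Sela [S] constructs test sequences and applies the Rips machine and the shortening argument. Later treatments [BS, H] follow this route.

What is new here is the proof, which has two parts.

1. **A lifting formula (§4).** It rewrites an arbitrary solution, however long, directly as a solution in $G$. The lift specializes back to the given solution, so the inequations hold automatically.
2. **A simple test sequence (§5).** Each term is obtained by twisting a sufficiently injective solution along at most two disjoint curves. Its small cancellation property comes from the fact that a simple arc in a pair of pants is determined by the boundary curves it joins.

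Several ideas are borrowed. Replacing recognizable subwords is Merzlyakov's idea, and big powers go back to Baumslag [B]. Generic sequences of Dehn twists appear in [KM1, S]. Families of subtrees meeting in at most a point are used as in [G]. Lifting triangles through systems of paths is in the spirit of [RS].

### 1.3 Quoted results

Besides basic facts about trees and surfaces, part (a) uses two results. The first is the Nullstellensatz for quadratic equations, which [KM1] also takes as known.

**Fact A** ([KM0]; restated in [KM2, §2.7]). *If $H$ is fully residually free and $S=1$ is regular over $H$, then every nontrivial element of $\langle H,X\mid S\rangle$ survives under some retraction onto $H$.*

**Fact B** (Thurston, Penner; see [FLP, CB, P, Bo]). *Let $\Sigma$ be a compact hyperbolic surface with possibly empty geodesic boundary, orientable or not. Suppose that $\Sigma$ is a one-holed torus or $\chi(\Sigma)\le-2$. Then $\Sigma$ has a pseudo-Anosov homeomorphism $\varphi$. Its attracting measured lamination $\mu$ has no atoms, and its complementary regions are ideal polygons and one crown around each boundary curve.*

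*For every nonempty weighted geodesic multicurve $C$ in the interior, there are $\nu_n\to\infty$ such that $\varphi^n(C)/\nu_n\to\mu$. Convergence is weak-$*$ convergence of measures on the space of geodesics of the universal cover.*

For non-orientable surfaces, the convergence follows by passing to the orientation cover. The algorithms quoted for part (b) are stated in §2.

## 2. Reduction to generic retractions

Let $h:G\to F$ be a retraction. A *section* of $h$ is a function $s:F\times F\to G$ such that, for all $a,x,y\in F$,
$$s(ax,ay)=s(x,y),\quad s(y,x)=s(x,y)^{-1},\quad s(x,x)=1,\quad h(s(x,y))=x^{-1}y.$$
It is *flat* on $A\subset F$ if $s(x,y)s(y,z)=s(x,z)$ for all $x,y,z\in A$. It *fixes* $g\in G$ if $s(1,h(g))=g$.

For a finite set $D\subset G$, call $h$ *$(D,N)$-generic* if, for every $A\subset F$ with $|A|\le N$, some section is flat on $A$ and fixes every element of $D$. Such an $h$ is injective on $D$.

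**Theorem 2.** *Every tower $G$ has a $(D,N)$-generic retraction onto $F$, for every finite $D\subset G$ and every $N$.*

**Proof of Theorem 1(a).** Let $D$ consist of $X$ and the coefficients of $\Phi$. Let $N$ exceed the total length of the equations of $\Phi$. Take a $(D,N)$-generic $h$ and a solution $y$ of $\Phi(h(X),Y)$ in $F$.

Let $A$ be the set of values at $(h(X),y)$ of all prefixes of the equations. Take a section $s$ that is flat on $A$ and fixes $D$, and put $\tilde y_i=s(1,y_i)$.

The section sends each pair of consecutive prefixes to the value at $(X,\tilde y)$ of the intervening letter. By flatness, each equation evaluates at $(X,\tilde y)$ to $s(1,1)=1$. Each inequation holds because it holds after applying $h$. ∎

**Proof of Theorem 1(b).** The group $G$ is finitely presented and residually free, so its word problem is solvable. Hence a solution in $G$, when one exists, can be found by enumeration. This already makes (a) effective.

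Suppose $\Phi$ consists of equations. By (a), it is unsolvable in $G$ exactly when some $\Phi(u,Y)$ with $U(u)=1$ is unsolvable in $F$. Solvability of equations in $F$ is decidable [Ma], so we can search in parallel for a solution in $G$ and for such a $u$.

It remains to decide solvability when $\Phi$ has inequations and is not known to satisfy the hypothesis of (a). Towers are torsion-free hyperbolic by the combination theorem [BF]. The existential theory with constants of a torsion-free hyperbolic group is decidable [D], by a proof that uses no implicit function theorem. ∎

We prove Theorem 2 by induction on the number of floors. For $G=F$, take $s(x,y)=x^{-1}y$. **From now on, $G$ is a floor over a tower $H$ for which Theorem 2 holds.** In particular, $H$ is fully residually free.

## 3. Test sequences

A quadratic floor is a graph of groups with vertex groups $H$ and $Q=\pi_1\Sigma$, where $\Sigma$ is the surface of the equation. By regularity, $\Sigma$ is as in Fact B. The edge groups are the boundary subgroups $\langle\gamma_j\rangle$, where
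$$\gamma_j=z_j^{-1}c_jz_j\quad(0\le j\le m),\qquad z_0=1.$$
For a free floor put $Q=\langle x\rangle$. In that case, and when $\Sigma$ is closed, we have $G=H*Q$, and we set $m=0$ and $c_0=\gamma_0=1$.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$; limits and "almost all" refer to it. Given $\lambda_n\to\infty$, let $T$ be the set of sequences of points of the Cayley tree of $F$, with distance $\lim d(x_n,y_n)/\lambda_n\in[0,\infty]$, modulo distance zero. This is a disjoint union of real trees, on which the ultrapower $F^\omega$ acts.

Write $\bar x$ for the point defined by a sequence $x$, and put $o=\bar1$. A *finite subtree* is the convex hull of finitely many points in one component.

Retractions $h_n:G\to F$ define a homomorphism $h_\omega:G\to F^\omega$, and hence an action of $G$ on $T$. We call $(h_n)$ a *test sequence* if, for some $(\lambda_n)$ and some $Q$-invariant subtree $V_0\subset T$, the following hold.

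**(T1)** $H$ fixes $o$. For every finite $D\subset H$ and every $N$, the restriction $h_n|_H$ is $(D,N)$-generic for almost all $n$.

**(T2)** $h_\omega$ is injective on $Q$. For every finite subtree $K\subset V_0$ and every $\varepsilon>0$, the set
$$\{a\in F^\omega:\operatorname{diam}(aK\cap K)\ge\varepsilon\}$$
is a finite subset of $h_\omega(Q)$.

**(T3)** The points $o_j=z_j^{-1}o$ lie in distinct $Q$-orbits of $V_0$. The stabilizer of $o_j$ in $Q$ is $\langle\gamma_j\rangle$, and $Q$ acts freely on the complement of these orbits in $V_0$.

We show in §4 that test sequences are generic, and in §5 that they exist. First we pass from $Q$ to $G$.

**Lemma 3.** *For a test sequence, $h_\omega$ is injective and $V=GV_0$ is a subtree. The stabilizer of $o$ in $G$ is $H$, and $G$ acts freely on $V\setminus Go$. Property (T2) holds with $G,V$ in place of $Q,V_0$.*

*Proof.* Take a copy of $V_0$ for each coset $gQ$. Glue the copies at the translates of the $o_j$, following the Bass–Serre tree of $G$. By (T3), the resulting $G$-tree $\widehat V$ has the stated stabilizers. It maps onto $V$, isometrically on each copy. This map is an isometry unless the images of two adjacent copies share an arc.

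Up to translation, two such copies are $V_0$ and $gV_0$, where $g=z_j^{-1}cz_i\notin Q$ and $c\in H$. By (T2), $h_\omega(g)=h_\omega(q)$ for some $q\in Q$. Then $qo_i=o_j$, so $i=j$ and $q\in\langle\gamma_j\rangle$. Thus $q^{-1}g$ lies in $z_j^{-1}Hz_j$, on which $h_\omega$ is injective by (T1). This gives $g=q$, a contradiction.

Hence $\widehat V\cong V$. The kernel of $h_\omega$ fixes $o$, so it lies in $H$ and is trivial.

Finally, a finite subtree $K\subset V$ is covered by finitely many, say $r$, translates of one finite subtree $K_0\subset V_0$. An arc of length $\varepsilon$ in $aK\cap K$ gives an arc of length $\varepsilon/r^2$ in $agK_0\cap g'K_0$ for two of these translates. Now apply (T2). ∎

## 4. The lifting formula

**Proposition 4.** *If $(h_n)$ is a test sequence, then for every finite $D\subset G$ and every $N$, the retraction $h_n$ is $(D,N)$-generic for almost all $n$.*

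The idea is to mark those parts of a geodesic in $F$ that locally look like $V$. We lift these parts to $G$ directly, and lift the gaps between them by induction.

*Proof.* Identify $G$ with its image in $F^\omega$, and assume $1\in D=D^{-1}$. Let $A_n\subset F$ be arbitrary sets of size at most $N$. It suffices to find, for almost all $n$, a section that is flat on $A_n$ and fixes $D$. Add $h_n(D)$ to $A_n$. These sets then define a finite set $A\subset F^\omega$.

We mostly suppress $n$. Objects in the Cayley tree are sequences, and assertions about them hold for almost all $n$. An assertion verified for every sequence of objects holds, for almost all $n$, for all objects at level $n$: otherwise we could choose a sequence of counterexamples.

**Step 1: anchors.** Choose a set $R\ni o$ of representatives of the $G$-orbits in $V$. By Lemma 3, the stabilizer of each point of $R$ lies in $H$.

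A triple $x_1,x_2,x_3\in A$, with repetitions allowed, spans a tripod with centre $\zeta$ and legs $[\zeta,x_i]$. Call a leg *coloured* if its limit has a nondegenerate initial arc, starting at $\bar\zeta$, in some translate $aV$ with $a\in F^\omega$. By Lemma 3 the coset $aG$ is then unique; it is the *colour* of the leg.

For each centre and each colour occurring there, fix a representative $e$ of the colour with $e^{-1}\bar\zeta\in R$. Call $e$ the *anchor* of the corresponding legs.

There are finitely many legs. So we can choose $\varepsilon>0$ and a finite subtree $K\subset V$, containing $Do$ and of diameter at least $\varepsilon$, such that
$$\text{each coloured leg has an initial arc of length }3\varepsilon\text{ in }eK,\tag{1}$$
where $e$ is its anchor. Write $K$ as the limit of trees $K_n$, each spanned by boundedly many vertices, including those of $h_n(D)$. Put
$$L=\lfloor\varepsilon\lambda_n\rfloor,\qquad B=\{a\in F^\omega:\operatorname{diam}(aK\cap K)\ge\varepsilon/2\}.$$
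Then $B$ is a finite symmetric subset of $G$ containing $1$, and $h_n$ is injective on $B^2$.

**Step 2: runs and transport.** We make three definitions in the Cayley tree.

- A *window* is a segment of $L$ edges contained in a translate of $K_n$.
- A *frame* of a window is an element $a\in F$ such that $aK_n$ contains at least three quarters of it.
- A *run* of $[x,y]$ is a maximal subsegment of length at least $2L$ all of whose subsegments of $L$ edges are windows.

Runs are not nested, so they are ordered along $[x,y]$. Two runs that overlap in length at least $L$ coincide.

If $a,a'$ are frames of equal or consecutive windows, then $a^{-1}a'=h_n(g)$ for a unique $g\in B$. Write $g=\langle a,a'\rangle$. Given frames $a_0,\dots,a_r$ of successive windows in a run, define the *transport* from $a_0$ to $a_r$ to be
$$\langle a_0,a_1\rangle\langle a_1,a_2\rangle\cdots\langle a_{r-1},a_r\rangle\in G.$$
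Its image in $F$ is $a_0^{-1}a_r$. Changing one intermediate frame does not change it, because $h_n$ is injective on $B^2$. So it is independent of all the intermediate frames.

**Step 3: runs near a centre.** Consider a side $[x_i,x_j]$ of one of our tripods. Call a run of it *central* if its distance from $\zeta$ is $o(\lambda_n)$.

By (1), each coloured leg of this side gives a central run, whose limit contains the initial $3\varepsilon$-arc of that leg. If the two legs have the same colour, they have the same anchor, and these runs coincide. Conversely, if the limit of a central run enters both legs, then so does the limit of one of its windows, and the legs have the same colour.

There are no other central runs. Indeed, the limit of a central run contains an arc of length $2\varepsilon$ that contains $\bar\zeta$. Every leg entered by this arc is coloured. So the arc lies in the limit of a run already found, and the two runs coincide.

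We therefore have two cases.

- (i) Both legs have the same colour, and there is exactly one central run.
- (ii) Otherwise, there is one central run for each coloured leg, and it ends within $o(\lambda_n)$ of $\zeta$.

Each non-central run lies in one leg, and it is a run of both sides containing that leg. The outer end of the central run of a coloured leg is also the same for both sides. Both statements hold because maximality at an end depends only on the next window.

**Step 4: frames at the ends.** Orient the two end windows of each run outwards. In case (ii), call the end windows at $\zeta$ *special*. There are finitely many special windows. Each has its anchor $e$ as a frame, and $e^{-1}$ sends its limiting endpoint $\bar\zeta$ into $R$.

The group $F$ acts freely on oriented windows, so we can choose a frame $a(w)$ for each oriented window $w$ equivariantly. In each orbit that contains special windows, we do this by assigning to one of them its anchor.

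For every special $w$, the element $a(w)^{-1}$ then sends the limiting endpoint of $w$ into $R$. If $e$ is the anchor of $w$, we have $a(w)=ec$ with $c\in B$. Both $e^{-1}\bar\zeta$ and $c^{-1}e^{-1}\bar\zeta$ lie in $R$, so they are equal. Therefore
$$a(w)=ec\quad\text{with }c\in B\cap H.\tag{2}$$

**Step 5: the section.** Let $s'$ be a section of $h_n|_H$, to be chosen below. Suppose $[x,y]$ has $k$ runs. Let $a_i,b_i$ be the chosen frames at the beginning and end of the $i$-th run, and let $\tau_i$ be the transport between them. Define
$$s(x,y)=s'(x,a_1)\,\tau_1\,s'(b_1,a_2)\,\tau_2\cdots\tau_k\,s'(b_k,y).\tag{3}$$
For $k=0$ this means $s'(x,y)$. Formula (3) is invariant and antisymmetric, and its image in $F$ telescopes to $x^{-1}y$. So $s$ is a section of $h_n$.

Fix a tripod. For each leg, define $e_i\in F$ and $\pi_i\in G$ by reading (3) from $x_i$ towards $\zeta$.

- If the leg is uncoloured, let $\pi_i$ be the product up to and including the transport of its last run. Let $e_i$ be the final frame of that run. If there is no run, put $\pi_i=1$ and $e_i=x_i$.
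- If the leg is coloured, let $e_i$ be its anchor, viewed as a frame of a window in the middle of the arc (1). Let $\pi_i$ be the product up to this frame, including the partial transport along the central run.

By Step 3, these depend only on the leg, and not on the side being read. Moreover, $e_i$ does not depend on $s'$.

In case (ii), the anchor is a frame of every window from the middle one to the special one. So the remaining transport is the element $c$ of (2). In all cases we obtain
$$s(x_i,x_j)=\pi_i\;c\;s'(e_ic,e_jc')\;c'^{-1}\;\pi_j^{-1}\tag{4}$$
for some $c,c'\in B\cap H$. Here $c$ or $c'$ is $1$ if the corresponding leg is uncoloured. In case (i), $c=c'=1$ and $e_i=e_j$.

The elements $e_ic$, over all tripods and all $c\in B\cap H$, are bounded in number. By (T1), we can choose $s'$ to be flat on this set and to fix $DB\cap H$. Then (4) becomes
$$s(x_i,x_j)=\pi_i\,s'(e_i,e_j)\,\pi_j^{-1}.$$
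Flatness of $s'$ now gives flatness of $s$ on $A$.

Finally, let $g\in D$. If $g\in H$, then $[1,g]$ has length $o(\lambda_n)$ and has no runs. So $s(1,g)=s'(1,g)=g$.

If $g\notin H$, then $go\ne o$. The segment $[1,g]\subset K_n$ is a leg of colour $G$ in the tripods $(1,1,g)$ and $(g,g,1)$. It is a single run, and both its end windows are special. Since $R\cap Go=\{o\}$, their frames are $c$ and $gc'$ with $c,c'\in H$. The identity is a frame of every window in this run, so $c,gc'\in B$ and the transport is $c^{-1}gc'$. As $s'$ fixes $c$ and $c'$,
$$s(1,g)=c\,(c^{-1}gc')\,c'^{-1}=g.\qquad∎$$

## 5. Existence of test sequences

Balls in groups refer to fixed finite generating sets.

### 5.1 Free floors

Let $h_n|_H$ be $(D_n,n)$-generic, where $D_n$ is the $n$-ball of $H$. Let $\alpha,\beta$ be distinct basis elements of $F$. Choose $k\ge n$ larger than the lengths of all elements of $h_n(D_n)$, and put
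$$h_n(x)=\alpha\beta^{k+1}\alpha\beta^{k+2}\cdots\alpha\beta^{2k},\qquad\lambda_n=|h_n(x)|.$$
Let $V_0$ be the line through $o$ obtained as the limit of the axes of $h_n(x)$. The element $x$ translates it by $1$. Properties (T1) and (T3) are immediate.

If the axis and its translate by $a_n$ overlap in positive limiting length, the overlap contains a word $\alpha\beta^i\alpha$. This word occurs once per period, and in only one direction. Hence $a_n$ is a power of $h_n(x)$. If $aK$ meets $K$, the exponent is bounded in terms of $K$. This proves (T2).

### 5.2 Quadratic floors: the curves

Choose a pair of pants $P$ in $\Sigma$ as follows. If $\Sigma$ has a two-sided non-separating simple curve, cut along it and select the two new boundary curves. Otherwise $\Sigma$ is a sphere or projective plane with at least three holes, and we select two of its boundary curves.

For the one-holed torus, the cut surface is $P$. In every other case, let $P$ be a regular neighbourhood of the two selected curves and an arc joining them. The rest of the surface then has negative Euler characteristic.

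Let $C$ be the multicurve formed by the boundary curves of $P$ interior to $\Sigma$. It has one or two components. Each is two-sided and has $P$ on at least one side. Give the components distinct weights from $\{1,2\}$.

Let $C_n$ and $P_n$ be the geodesic realizations of $\varphi^n(C)$ and $\varphi^n(P)$. By Fact B, $\mu_n=C_n/\nu_n\to\mu$. For $p,p'$ in the universal cover $\widetilde\Sigma\subset\mathbb H^2$, let $\mu(p,p')$ be the measure of the leaves meeting $[p,p']$. Fact B gives:

- **(L1)** The geodesics through any one point have $\mu$-measure zero.
- **(L2)** $\mu(p,p')>0$ if $p,p'$ lie on different boundary components of $\widetilde\Sigma$.
- **(L3)** $\mu(p,q^ip)\to\infty$ as $i\to\infty$ if $q\in Q\setminus\{1\}$ preserves no boundary component.

Choose $b_j$ on the boundary component preserved by $\gamma_j$. Let $Z\subset\widetilde\Sigma$ be a countable dense $Q$-invariant set that contains the $b_j$ and misses the lifts of all the $C_n$. If $\Sigma$ is closed, let $b_0$ be any point of $Z$. Write $Z$ as an increasing union of finite sets $Z_n$.

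### 5.3 The retraction $h_n$

Fix $n$. A *line* is a co-oriented lift $\ell$ of a component of $C_n$. Write $w_\ell$ for its weight and $\bar\ell$ for the same lift with the opposite co-orientation. Lines crossed by a segment are co-oriented in the direction of travel.

Since the curves are two-sided, we can choose generators $t_\ell$ of the line stabilizers so that
$$t_{q\ell}=qt_\ell q^{-1},\qquad t_{\bar\ell}=t_\ell^{-1}.$$

Let $\mathcal L$ be a finite set of lines containing a lift of each curve and all lines that separate two points of $Z_n$. Let $\Omega\subset Q$ be the finite set consisting of:

- the $n$-ball of $Q$;
- the elements $t_\ell$ and $[t_\ell,t_{\ell'}]$ for $\ell,\ell'\in\mathcal L$;
- all elements that carry some two disjoint lines of $\mathcal L$ into $\mathcal L$.

Some retraction $r:G\to H$ is injective on $\Omega$. Indeed, any two nontrivial normal subgroups of $Q$ intersect nontrivially. So some $q\ne1$ lies in the normal closure of every nontrivial element of $\Omega^{-1}\Omega$, and we apply Fact A to $q$.

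Compose $r$ with a $(D_n,n)$-generic retraction $H\to F$, where $D_n$ contains $r(\Omega)$ and the $n$-ball of $H$. We obtain a retraction $\rho:G\to F$ that is injective on $\Omega$.

Let $M$ be a large common multiple of the translation lengths of the $\rho(t_\ell)$. Let $u_\ell$ be the positive power of $\rho(t_\ell)$ with translation length $w_\ell M$. If $p,p'$ lie on no line and $[p,p']$ crosses $\ell_1,\dots,\ell_k$ in order, put
$$u(p,p')=u_{\ell_1}\cdots u_{\ell_k},\qquad f(p)=u(b_0,p).$$
Since the lines are disjoint,
$$u(p,p')u(p',p'')=u(p,p''),\qquad u(qp,qp')=\rho(q)u(p,p')\rho(q)^{-1}.$$
Define
$$h|_H=\rho|_H,\qquad h(q)=f(qb_0)\rho(q)\ \ (q\in Q),\qquad h(z_j^{-1})=f(b_j)\rho(z_j^{-1}).\tag{5}$$
The identities for $u$ show that $h$ is a homomorphism on $Q$, and that
$$h(q)f(p)=f(qp)\rho(q).\tag{6}$$
Since $f(\gamma_jb_j)=f(b_j)$, equation (6) gives $h(\gamma_j)=h(z_j^{-1})h(c_j)h(z_j)$. So (5) defines a retraction $G\to F$. It is $\rho$ precomposed with powers of the Dehn twists along $C_n$.

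Let $v_\ell$ be the power of $h(t_\ell)$ with the exponent used to define $u_\ell$, and let $\operatorname{Ax}(\ell)$ be its axis. Then $v_{q\ell}=h(q)v_\ell h(q)^{-1}$. By (6),
$$v_\ell=f(p)u_\ell f(p)^{-1}$$
for any $p$ in a complementary region adjacent to $\ell$.

Below, $O(1)$ means bounded as $M\to\infty$, with $n$ and $\rho$ fixed. In a free group, the axes of two non-commuting elements overlap in length at most the sum of their translation lengths. This has three consequences for large $M$.

**(a)** Distinct translates of the axes $\operatorname{Ax}(\ell)$ overlap in length $O(1)$.

**(b)** Let $I=[p,p']$ have endpoints in $Z_n$, and write $f(I)=[f(p),f(p')]$. Up to total length $O(1)$, the segment $f(I)$ is a concatenation of *blocks*, one for each line $\ell$ crossed by $I$. The block is $f(I)\cap\operatorname{Ax}(\ell)$. It has length $w_\ell M+O(1)$ and points in the direction of $v_\ell$.

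To see this, note that each factor of $u(p,p')$ follows its axis except for length $O(1)$. Consecutive factors do not commute, by the choice of $\Omega$, so they cancel only in length $O(1)$.

**(c)** The map $h$ is injective on $\Omega$.

Indeed, write $M=kM_0$ with $M_0$ fixed. For each $q$, we have $h(q)=y_1^k\cdots y_d^k\rho(q)$ with the $y_i$ independent of $k$. Repeatedly merge commuting neighbours and delete trivial factors. Either no factor remains and $h(q)=\rho(q)$, or $|h(q)|\to\infty$ as in (b). Apply this to the nontrivial elements of $\Omega^{-1}\Omega$.

Call a segment of $\widetilde\Sigma$ *short* if it projects injectively to $\Sigma$.

**Lemma 5.** *The following holds for large $M$. Let $I,I'$ be short segments with endpoints in $Z_n$, and let $a\in F$. Suppose $af(I)\cap f(I')$ has length $\sigma M$ with $\sigma\ge20$. Then $a=h(q)$ for some $q\in Q$ such that the lines crossing both $qI$ and $I'$ have total weight at least $\sigma-11$.*

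*Proof.* Orient $I'$ so that the two directions agree on the overlap. Consider the blocks of $af(I)$ that lie in the overlap at distance at least $M$ from its ends. They come from consecutive lines $\ell_1,\dots,\ell_k$ of total weight at least $\sigma-7$.

Each of these blocks shares length at least $M/3$ with a block of $f(I')$. By (a), the two blocks have the same axis, and so they coincide. We obtain consecutive lines $\ell'_1,\dots,\ell'_k$ crossing $I'$, with
$$w_{\ell_i}=w_{\ell_i'},\qquad av_{\ell_i}a^{-1}=v_{\ell_i'}.$$
The weights show that $\ell_i$ and $\ell'_i$ lift the same curve. They also induce the same co-orientation on it, because no nontrivial element of $F$ is conjugate to its inverse.

Suppose $I$ crosses a lift of $P_n$ between $\ell_i$ and $\ell_{i+1}$. Then $I'$ does so between $\ell'_i$ and $\ell'_{i+1}$. The two crossings project to essential simple arcs joining the same boundary curves of the pair of pants. Such arcs are isotopic, with endpoints allowed to slide along the boundary.

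Hence some $q_i\in Q$ carries $\{\ell_i,\ell_{i+1}\}$ to $\{\ell'_i,\ell'_{i+1}\}$, ignoring co-orientations. By definition, $q_i\in\Omega$. The element $h(q_i)^{-1}a$ permutes the two distinct axes $\operatorname{Ax}(\ell_i)$ and $\operatorname{Ax}(\ell_{i+1})$. Its square preserves both, and is therefore trivial. Thus $a=h(q_i)$.

By (c), all these $q_i$ equal a single element $q$. Each of $\ell_2,\dots,\ell_{k-1}$ has a lift of $P_n$ on at least one side, so $q$ carries it to a line crossing $I'$. These lines have total weight at least $\sigma-11$. ∎

Choose $M=M_n\ge n$ large enough for (a)–(c) and Lemma 5. Also require $M_n$ to exceed the total errors in (b) and the lengths $|\rho(g)|$ for $g$ in the $n$-ball of $G$. Call the resulting maps $h_n$ and $f_n$, and put $\lambda_n=M_n\nu_n$.

### 5.4 Verification

Property (T1) holds by construction, and (c) shows that $h_\omega$ is injective on $Q$.

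For $p\in Z$, let $\bar f(p)\in T$ be the limit of $f_n(p)$. By (b), (L1), (5) and (6),
$$d(\bar f(p),\bar f(p'))=\mu(p,p'),\qquad q\bar f(p)=\bar f(qp),\qquad o_j=\bar f(b_j).\tag{7}$$
Let $V_0$ be the convex hull of $\bar f(Z)$.

**Proof of (T2).** Any two points of $Z$ are joined by a finite chain of short segments with endpoints in $Z$. So each finite subtree of $V_0$ is covered by finitely many segments $\bar f(I)$ with $I$ short. It therefore suffices to fix short segments $I,I'$ and consider those $a\in F^\omega$ for which $a\bar f(I)\cap\bar f(I')$ has length at least $\varepsilon$.

By Lemma 5, for almost all $n$ we have $a_n=h_n(q_n)$, where
$$\mu_n\{\text{geodesics meeting both }q_nI\text{ and }I'\}\ge\varepsilon/2.\tag{8}$$
We claim that, for large $n$, (8) bounds $d(q_nI,I')$ in terms of $I$, $I'$ and $\varepsilon$.

Otherwise (8) holds along a subsequence for elements with $d(q_nI,I')\to\infty$. In $\mathbb H^2$, the geodesics meeting both segments then all pass through a ball, midway between them, whose radius tends to zero. Translate these balls by $Q$ into a compact set, and pass to a subsequence whose centres converge to a point $p$.

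By weak-$*$ convergence, the compact set of geodesics meeting any closed ball about $p$ has $\mu$-measure at least $\varepsilon/2$. Shrinking the ball contradicts (L1), which proves the claim.

So $q_n$ lies in a finite set independent of $a$, and is constant for almost all $n$. This proves (T2).

**Proof of (T3).** The element $\gamma_j$ fixes $o_j$. By (7) and (L2), the points $qo_j$ belonging to different boundary components of $\widetilde\Sigma$ are distinct. This gives the assertions about the orbits and stabilizers of the $o_j$.

By (L3), a nontrivial element that preserves no boundary component fixes no point of $V_0$. A nontrivial element that preserves one fixes the corresponding point $qo_j$. It fixes no other point, since otherwise all its powers would fix an arc, contrary to (T2). This proves (T3).

Thus the floor $G$ has a test sequence. Proposition 4 completes the induction, proving Theorem 2 and hence Theorem 1. ∎
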